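\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\G}{{\mathcal G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Comodules of degree three]{A Short Proof of Burciu's Theorem on Comodules of Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a cosemisimple Hopf algebra over an algebraically closed field, all of whose simple comodules have odd
dimension and one of which has dimension $3$. Burciu proved that if $H$ has no grouplike element of order $2$ or
$3$, then it has simple comodules of every odd dimension, subject to a three-term product rule. We give a short
proof, based on an elementary inequality for subspaces of a $3$-dimensional algebra. It also shows that the two
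families in Burciu's theorem can be taken equal, so that the product rule is that of $SO(3)$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $H$ be a cosemisimple Hopf algebra over an algebraically closed field $k$. In its dual form, Kaplansky's sixth
conjecture \cite[Appendix 2]{Kaplansky} predicts that if $\dim H$ is finite, then it is a multiple of the
dimension of every simple comodule. The survey \cite{DD} describes many special cases.

Nichols and Richmond \cite{NR} settled the case of a comodule of dimension $2$ by computing in the Grothendieck
group. Burciu \cite{B} carried their method over to dimension $3$, assuming that every simple comodule has odd
dimension. He showed that $H$ then has either a grouplike element of order $2$ or $3$, or two infinite families of
simple subcoalgebras related by a product rule. It follows that $3$ divides $\dim H$ when $\dim H$ is odd. In
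characteristic $0$ this divisibility has shorter proofs, due to Kashina, Sommerh\"auser and Zhu and to Dong and
Dai (see \cite[Theorem 2.5]{DD}). These rest on the theorem of \cite{KSZ} on self-dual modules and apply to Hopf
algebras of finite odd dimension. For the full theorem we know of no proof other than the original one.

That proof builds the families by induction. To exclude a component of unexpectedly small degree, it follows a
descending chain of simple comodules, identifies the members of the chain by a second induction, and then
eliminates the possible endings one at a time. The last of them requires the freeness theorem of \cite{NZ},
applied to Hopf subalgebras of dimensions $30$ and $75$.

Here we replace the chain, the second induction, the case analysis and the freeness theorem by one inequality. A
suitable simple comodule $V$ of dimension $3$ carries a colinear product $V\otimes V\to V$, and multiplying a
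subspace by $V$ never lowers its dimension. Hence, if $U$ is a subcomodule of $P\otimes V$, then $U\otimes V$ and
$P\otimes V$ have a common direct summand of dimension at least $\dim U$. The induction step consists of two
applications of this fact. The argument works in every characteristic, and its conclusion is sharper than the
original one: a single family suffices.

Section \ref{S:Grothendieck} collects the standard facts that we need. The theorem is stated and proved in Section
\ref{S:Main}, which ends with an account of the sources of the ideas. Our notation is that of \cite{Montgomery}.
All comodules are finite dimensional right $H$-comodules.

\section{The Grothendieck ring $\G(H)$}\label{S:Grothendieck}

The Grothendieck ring $\G(H)$ has product $[M][N]=[M\otimes N]$. It is free abelian on the classes of the simple
comodules, which are called \emph{basic elements}. The \emph{degree} $|[M]|=\dim M$ extends to a ring homomorphism
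$\G(H)\to\mathbb Z$. We identify the basic elements of degree $1$ with the grouplike elements of $H$.

Taking the span of the matrix coefficients gives a bijection from the basic elements of degree $n$ to the simple
subcoalgebras of dimension $n^2$. The coefficient space of $M\otimes N$ is the product of the coefficient spaces
of $M$ and $N$, and that of $M\oplus N$ is their sum.

Write $w\le z$ if $z-w$ is the class of a comodule. A \emph{component} of $z\ge0$ is a basic element $a\le z$. Let
$m$ be the symmetric biadditive form for which the basic elements are orthonormal. By Schur's lemma,
$m([M],[N])=\dim\Hom^H(M,N)$.

The dual space $M^*$ is a comodule for which the evaluation $M^*\otimes M\to k$ is colinear. Since $H$ is
cosemisimple, $[M]^*=[M^*]$ defines an involutive antiautomorphism of $\G(H)$, which permutes the basic elements
and preserves degrees. We use the following standard rules from \cite{NR}, which are also recalled in
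\cite[Section 2]{B}.

\begin{thm}\label{T:NR}
Let $H$ be a cosemisimple Hopf algebra over an algebraically closed field.
\begin{enumerate}
\item For all $a,b,c\in\G(H)$ we have $m(c,ab)=m(a,cb^*)=m(b,a^*c)$.
\item If $a$ is basic, then the grouplike components of $a^*a$ form a group, and each has multiplicity one.
\end{enumerate}
\end{thm}

\section{Comodules of degree three}\label{S:Main}

We prove Burciu's theorem in the following form.

\begin{thm}\label{T:Main}
Let $H$ be a cosemisimple Hopf algebra over an algebraically closed field. Suppose that every simple subcoalgebra
of $H$ has odd dimension and that one of them has dimension $9$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] Some grouplike element of $H$ has order $2$ or $3$.
\item[(ii)] There are simple subcoalgebras $C_{2n+1}$ and $D_{2n+1}$ of dimension $(2n+1)^2$, for $n\ge1$, such
that, with $C_1=k1$,
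$$
C_{2n+1}C_3=C_{2n-1}+D_{2n+1}+C_{2n+3}\qquad(n\ge1).
$$
\end{enumerate}
Moreover, if \textup{(i)} fails, then \textup{(ii)} holds with $D_{2n+1}=C_{2n+1}$ for all $n$.
\end{thm}

Until the end of the proof we assume that $H$ satisfies the hypotheses and that (i) fails. All basic elements have
odd degree. So an element $z\ge0$ of odd degree is either basic or a sum of at least three basic elements.

\begin{lem}\label{L:x}
There are basic elements $x=x^*$ and $x_5$, of degrees $3$ and $5$, such that $x^2=1+x+x_5$.
\end{lem}

\begin{proof}
Let $a$ be any basic element of degree $3$. The grouplike components of $a^*a$ form a group of order at most $9$.
This order is prime to $6$, so it is $1$, $5$ or $7$. The other components have odd degrees, each at least $3$,
adding up to $8$, $4$ or $2$. The only possibility is $8=3+5$. Thus $a^*a$ is a sum of three basic elements, of
degrees $1$, $3$ and $5$.

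Fix such an $a$ and write $a^*a=1+x+x_5$ accordingly. Since $a^*a$ is self-dual, so is $x$. We have
$m(a,ax)=m(x,a^*a)=1$, so $ax$, which has degree $9$, is not basic. Therefore
$$
3\le m(ax,ax)=m(a^*a,x^2).
$$
By the first paragraph, $x^2=x^*x$ is also a sum of three distinct basic elements. Hence $x^2=a^*a$.
\end{proof}

Fix this $x$. If $a$ and $b$ are basic, then $m(b,ax)=m(a,bx)$, and so
\begin{equation}\label{E:sym}
b\le ax\quad\Longrightarrow\quad a\le bx\ \text{ and }\ |a|\le 3|b|.
\end{equation}
In particular, if $|a|\ge5$, then every component of $ax$ has degree at least $3$.

Let $V$ be a comodule of class $x$. Choose a colinear surjection $\mu:V\otimes V\to V$ and write
$uv=\mu(u\otimes v)$. This product need not be associative. For a vector space $P$ and a subspace
$U\subseteq P\otimes V$, put
$$
UV=(\id_P\otimes\mu)(U\otimes V)\subseteq P\otimes V.
$$

\begin{lem}\label{L:linear}
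If $P$ is finite dimensional, then $\dim UV\ge\dim U$ for every subspace $U\subseteq P\otimes V$.
\end{lem}

\begin{proof}
Since $V\cong V^*$, there is a nondegenerate colinear form $\beta:V\otimes V\to k$. The maps
$\beta(\mu\otimes\id)$ and $\beta(\id\otimes\mu)$ are nonzero elements of $\Hom^H(V^{\otimes3},k)$, a space of
dimension $m(1,x^3)=m(x,x^2)=1$. So there is a scalar $\lambda\ne0$ with
\begin{equation}\label{E:form}
\beta(uv,w)=\lambda\,\beta(u,vw)\qquad(u,v,w\in V).
\end{equation}

First let $P=k$. We have $VV=V$, so by (\ref{E:form}), $uV=0$ implies $u=0$. These two facts prove the inequality
unless $\dim U=2$. Suppose that $\dim U=2$ and $\dim UV\le1$. The subspace $A=\{a\in V:\beta(a,UV)=0\}$ has
dimension at least $2$, and $AU=0$ by (\ref{E:form}). If some $a\in A$ lay outside $U$, then $V=U\oplus ka$, and
$VV=UV+k(aa)$ would have dimension at most $2$. Hence $A=U$ and $UU=0$. Choose $v\in V\setminus U$. The map
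$U\to UV$, $u\mapsto uv$, kills some $u\ne0$. Then $uV=0$, a contradiction.

For general $P$ we use induction on $\dim P$. Let $f$ be a nonzero linear form on $P$, and put
$\pi=f\otimes\id:P\otimes V\to V$ and $U'=U\cap(\ker f\otimes V)$. Then $U'V\subseteq UV\cap\ker\pi$ and
$\pi(UV)=\pi(U)V$. Therefore
\[
\dim UV\ge\dim U'V+\dim\pi(U)V\ge\dim U'+\dim\pi(U)=\dim U.\qedhere
\]
\end{proof}

\begin{lem}\label{L:common}
Let $a$ be basic and let $0\le b\le ax$. Then there is $c\ge0$ with $c\le ax$, $c\le bx$ and $|c|\ge|b|$.
\end{lem}

\begin{proof}
Write $a=[P]$ and $b=[U]$, where $U$ is a subcomodule of $P\otimes V$. Since $\id_P\otimes\mu$ is colinear, $UV$
is both a subcomodule of $P\otimes V$ and a quotient of $U\otimes V$. By Lemma \ref{L:linear} we may take
$c=[UV]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Define $x_d\in\G(H)$ for odd $d\ge1$ by $x_1=1$, $x_3=x$ and
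\begin{equation}\label{E:rec}
x_dx=x_{d-2}+x_d+x_{d+2}\qquad(d\ge3).
\end{equation}
Then $|x_d|=d$. It is enough to show that every $x_d$ is basic. Indeed, if $C_d=D_d$ is the simple subcoalgebra
corresponding to $x_d$, then (ii) follows from (\ref{E:rec}) on taking coefficient spaces.

By Lemma \ref{L:x}, the elements $x_1,x_3,x_5$ are basic. Let $d\ge5$ and suppose that $x_1,x_3,\dots,x_d$ are
basic. Then $x_d$ is a component of $x_{d-2}x$ but not of $x_{d-4}x$. So (\ref{E:sym}) gives
\begin{equation}\label{E:known}
x_{d-2}\le x_dx,\qquad x_{d-4}\not\le x_dx.
\end{equation}

\emph{Step 1: $x_{d+2}\ge0$.} Lemma \ref{L:common}, with $a=x_{d-2}$ and $b=x_d$, gives $c\ge0$ such that
$$
c\le x_{d-4}+x_{d-2}+x_d,\qquad c\le x_dx,\qquad |c|\ge d.
$$
By (\ref{E:known}), $x_{d-4}$ is not a component of $c$. Since $|c|>|x_{d-2}|$, the element $x_d$ must be one. Thus
$x_{d-2}+x_d\le x_dx$, that is, $x_{d+2}\ge0$.

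\emph{Step 2: $x_{d+2}$ is basic.} Otherwise $x_{d+2}=y_1+\dots+y_r$, where $r\ge3$ and the $y_l$ are basic. Each
$y_l$ is a component of $x_dx$, so by (\ref{E:sym}),
$$
x_d\le y_lx,\qquad 3|y_l|\ge d,\qquad |y_l|\ge3.
$$
It follows that $d\ge7$ and that $|y_l|\le d-4$. Together with (\ref{E:known}), this shows that no $y_l$ equals
$x_{d-4}$, $x_{d-2}$ or $x_d$. Hence
$$
m(x_{d-2},x_{d+2}x)=m(x_{d+2},x_{d-2}x)=0.
$$
Now Lemma \ref{L:common}, with $a=x_d$ and $b=x_{d+2}$, gives $c\ge0$ such that
$$
c\le x_{d-2}+x_d+x_{d+2},\qquad c\le x_{d+2}x,\qquad |c|\ge d+2.
$$
Since $x_{d-2}$ is not a component of $c$ and $|c|>|x_d|$, some $y_j$ is a component of $c$. Thus $y_j\le y_ix$ for
some $i$, possibly equal to $j$. By (\ref{E:sym}),
$$
x_d+y_j\le y_ix\qquad\text{and}\qquad x_d+y_i\le y_jx.
$$
Both left sides have degree at least $10$, so $|y_i|\ge5$ and $|y_j|\ge5$. The remainder $y_ix-x_d-y_j\ge0$ has odd
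degree, so it is nonzero. Its components have degree at least $3$, because $|y_i|\ge5$. Therefore
$3|y_i|\ge d+5+3$, and
$$
3(d+2)=\sum_{l=1}^r3|y_l|\ge(d+8)+2d,
$$
a contradiction. This completes the induction.
\end{proof}

The first assertion below uses the equality of the two families. The second is the divisibility result of
\cite{B}.

\begin{cor}
Let $H$ satisfy the hypotheses of Theorem \ref{T:Main}. If $H$ has no grouplike element of order $2$ or $3$, then
it has a Hopf subalgebra whose simple comodules have the dimensions and the fusion rules of the irreducible
complex representations of $SO(3)$. If $\dim H$ is finite and odd, then it is divisible by $3$.
\end{cor}

\begin{proof}
In the first case, $\bigoplus_{n\ge0}C_{2n+1}$ is the subalgebra generated by $C_3$. It is a Hopf subalgebra, since
$x=x^*$ implies that $C_3$ is stable under the antipode. The irreducible characters of $SO(3)$ satisfy the
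recursion (\ref{E:rec}), which determines all their products.

In the second case (ii) is impossible, so $H$ has a grouplike element of order $2$ or $3$. By \cite{NZ}, the
dimension of a Hopf subalgebra of a finite dimensional Hopf algebra divides the dimension of the whole. Hence this
order divides $\dim H$, and so it equals $3$.
\end{proof}

We close with the origin of the ingredients. The plan of building the comodules one degree at a time comes from
\cite{NR} and \cite{B}. The use of parity, the bound in (\ref{E:sym}), the statement of Lemma \ref{L:x} and the
count in the first paragraph of its proof are Burciu's. The second paragraph of that proof replaces an iteration
in \cite{B}. The maps $\mu$ and $\beta$ and the relation (\ref{E:form}) appear in Mrozinski's study of compact
quantum groups that are assumed to have the fusion rules of $SO(3)$ \cite[Section 3]{Mr}. There they serve to make
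$k\oplus V$ an associative algebra, and Grossman and Snyder have a related result for tensor $C^*$-categories
\cite[Theorem 3.4]{GS}. In the language of matrix spaces, Lemma \ref{L:linear} says that the right multiplications
by elements of $V$ have no \emph{shrunk subspace} (see, for example, \cite{LQWD}). The passage from $V$ to
$P\otimes V$ is the usual proof that a direct sum of semistable quiver representations is semistable (compare
\cite{King}). To our knowledge, Lemma \ref{L:common} and its use in the induction are new.

\begin{thebibliography}{99}

\bibitem{B} S. Burciu, \emph{Representations of degree three for semisimple Hopf algebras}, J. Pure Appl. Algebra
\textbf{194} (2004), 85--93; arXiv:math/0310388.

\bibitem{DD} L. Dai and J. Dong, \emph{On Kaplansky's sixth conjecture}, Rend. Semin. Mat. Univ. Padova
\textbf{135} (2016), 1--20; arXiv:1409.2545.

\bibitem{GS} P. Grossman and N. Snyder, \emph{Quantum subgroups of the Haagerup fusion categories}, Comm. Math.
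Phys. \textbf{311} (2012), 617--643.

\bibitem{Kaplansky} I. Kaplansky, \emph{Bialgebras}, Lecture Notes in Mathematics, University of Chicago, 1975.

\bibitem{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, \emph{Self-dual modules of semisimple Hopf algebras},
J. Algebra \textbf{257} (2002), 88--96.

\bibitem{King} A. D. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford
(2) \textbf{45} (1994), 515--530.

\bibitem{LQWD} Y. Li, Y. Qiao, X. Wang and R. Duan, \emph{Tripartite-to-bipartite entanglement transformation by
stochastic local operations and classical communication and the structure of matrix spaces}, arXiv:1612.06491.

\bibitem{Montgomery} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference
Series in Mathematics 82, Amer. Math. Soc., 1993.

\bibitem{Mr} C. Mrozinski, \emph{Quantum automorphism groups and $SO(3)$-deformations}, J. Pure Appl. Algebra
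\textbf{219} (2015), 1--32; arXiv:1303.7091.

\bibitem{NR} W. D. Nichols and M. B. Richmond, \emph{The Grothendieck group of a Hopf algebra}, J. Pure Appl.
Algebra \textbf{106} (1996), 297--306.

\bibitem{NZ} W. D. Nichols and M. B. Zoeller, \emph{A Hopf algebra freeness theorem}, Amer. J. Math. \textbf{111}
(1989), 381--385.

\end{thebibliography}

\end{document}
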